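# Mass Dependence of $S$-wave $B\to K\pi$ Form Factors from Light-Cone Sum Rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Light-cone sum rules with $B$-meson distribution amplitudes fix weighted integrals of the $S$-wave $B\to K\pi$ form factors over the $K\pi$ invariant mass squared $s$. The dependence on $s$ has so far been supplied by an ansatz. We derive it by combining the sum rules with a dispersion relation at fixed light-cone momentum fraction. The solution contains terms absent from the ansatz, whose coefficients are fixed by the higher partial waves. The largest is proportional to $(m_K^2-m_\pi^2)/s$ and to the $B\to K^*$ form factor. It is of leading power and interferes destructively at low mass, where we estimate that it removes about half of the amplitude. Up to a term expected to be power suppressed, we bound the error of the solution by the decay rate above the $K\eta'$ threshold. This gives upper and lower limits on the $S$-wave $B\to K\pi\ell\ell$ rate in every mass bin covered by the sum rules.

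## 1 Introduction

The $S$-wave $K\pi$ state is a background to $B\to K^*\ell\ell$, and its interference with the $P$ wave provides observables of its own. LHCb has now measured $B\to K\pi\mu\mu$ up to a $K\pi$ mass of 1835 MeV [4]. Predictions for such data require the form factors as functions of $s=m_{K\pi}^2$.

Descotes-Genon, Khodjamirian, Virto and Vos [1], building on Refs. [2,3], derived light-cone sum rules (LCSRs) for the three $S$-wave form factors. Each sum rule determines one integral over $s$. To go further, they assumed that each form factor equals the scalar $K\pi$ form factor $f_0(s)$ times a kinematic factor and an $s$-independent constant. The error of this assumption was not quantified.

Other work has left this question open. Radiative corrections to the operator-product expansion (OPE) were computed for narrow scalar mesons in Ref. [5]. Sum rules with dimeson distribution amplitudes [6] are pointwise in $s$, but require those poorly known functions as input. The dispersive parametrization of $B\to\pi\pi$ form factors in Ref. [7] includes left-hand cuts and unitarity bounds, with coefficients fitted to data.

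Here we replace the ansatz by a solution with an error bound. There are three results.

1. At large recoil the $S$ wave obeys a closed integral equation. Each higher wave enters it through a polynomial in $1/s$, which we give explicitly. The $P$ wave produces a leading-power term that the ansatz omits.
2. This equation and the LCSRs determine a sequence of approximations, Eq. (20), whose first member is the formula of Ref. [1]. Their error obeys the inequality (22).
3. The binned $S$-wave rates are bounded on both sides by the sum rules and the high-mass spectrum, Eq. (28).

Several tools are borrowed. Coupling partial waves through a dispersion relation is the idea of the Roy and Roy–Steiner equations [8]. Related constructions exist for $K_{\ell4}$ decays and for $B_{\ell4}$ decays at low recoil [9]. The integral equation is solved by the Muskhelishvili–Omnès method [10], which Polyakov applied to two-pion distribution amplitudes [11]. Combining a known elastic phase with an $L^2$ bound at high energy is familiar from light-meson form factors [12]. To our knowledge, the resulting equation for $B\to K\pi$ and its use to invert the LCSRs are new.

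Section 2 fixes the notation. Section 3 derives the integral equation and Section 4 solves it. Section 5 gives numerical estimates, Section 6 treats $B\to K\pi\ell\ell$, and Section 7 concludes. Appendix A determines the sign of the new term, and Appendix B lists the values used in the estimates.

## 2 $S$-wave Form Factors and Kinematics

We consider $\bar B^0(q+k)\to K^-(k_1)\pi^+(k_2)$ with $s=k^2$, at fixed $q^2$ in the large-recoil region. We write

$$
\Delta=m_K^2-m_\pi^2,\qquad \Sigma=m_K^2+m_\pi^2,\qquad \beta^2(s)=1-\frac{2\Sigma}{s}+\frac{\Delta^2}{s^2},
$$

together with $s_{\rm th}=(m_K+m_\pi)^2$ and $\lambda=4(q\cdot k)^2-4q^2s$. From the matrix elements $H^\mu=-i\langle K\pi|\bar s\gamma^\mu\gamma_5b|\bar B\rangle$ and $H_T^\mu=\langle K\pi|\bar s\sigma^{\mu\nu}q_\nu\gamma_5b|\bar B\rangle$ we form

$$
G_0=-\frac2\lambda\big(q^2k-(k\cdot q)q\big)\cdot H,\qquad G_t=\frac12\,q\cdot H,\qquad G_T=-\frac2\lambda\,k\cdot H_T .
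\tag{1}
$$

These are the ratios $F_i/\kappa_i$ of Ref. [1]. None has a kinematic singularity at $s=0$. The argument is the same for all three, so we drop the index and expand

$$
G=\sum_{\ell\ge0}\sqrt{2\ell+1}\;G^{(\ell)}(s)\,P_\ell(\cos\theta_K),
\tag{2}
$$

where $\theta_K$ is the angle between the pion and the $B$ meson in the $K\pi$ rest frame.

In this notation the sum rules of Ref. [1] read

$$
\frac{3\Delta}{16\pi^2}\int_{s_{\rm th}}^{s_0}ds\;e^{-s/M^2}\beta(s)\,f_0^*(s)\,G^{(0)}(s)=\mathcal S(M^2).
\tag{3}
$$

Here $\mathcal S$ is the continuum-subtracted OPE, $s_0=1.8\ {\rm GeV}^2$ and $M^2=1.25\ {\rm GeV}^2$. Nothing below depends on the order to which $\mathcal S$ is computed. The ansatz of Ref. [1] gives

$$
G^{(0)}=\rho f_0,\qquad \rho=\frac{\mathcal S}{I_{\rm SR}},\qquad I_{\rm SR}=\frac{3\Delta}{16\pi^2}\int_{s_{\rm th}}^{s_0}ds\,e^{-s/M^2}\beta|f_0|^2 .
\tag{4}
$$

We use the following properties of the $K\pi$ system.

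- The $S$ wave is elastic up to $s_1=(m_K+m_{\eta'})^2=2.11\ {\rm GeV}^2$, as in the two-channel description [13] adopted in Ref. [1]. By Watson's theorem, $e^{-i\delta}G^{(0)}$ and $e^{-i\delta}f_0$ are real there, with $\delta(s)$ the $I=1/2$ phase shift.
- The phase is Hölder continuous and rises from $0$ to $\delta(s_1)<\pi$, in agreement with the data [14].
- The function $e^{-i\delta}f_0$ is positive below $s_0$. Also, $f_0$ is the Cauchy integral of its square-integrable imaginary part, as follows from its $1/s$ fall-off.

It is convenient to replace the angle by

$$
x=\frac{n\cdot(k_1-k_2)}{n\cdot k}=\frac{\Delta}{s}+\beta\cos\theta_K ,\qquad n=q-\frac{q^2\,k}{q\cdot k+\sqrt\lambda/2},\qquad n^2=0 .
\tag{5}
$$

The pion carries the light-cone momentum fraction $(1-x)/2$. The physical range $I(s)=[\Delta/s-\beta,\ \Delta/s+\beta]$ is equivalently described by

$$
s\ge\frac{2m_K^2}{1+x}+\frac{2m_\pi^2}{1-x}.
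$$

The intervals are therefore nested: $I(s)\subset I(s')$ for $s<s'$. Furthermore,

$$
q\cdot(k_1-k_2)=\frac{\sqrt\lambda}{2}\,x+\frac{\Delta\,q^2}{q\cdot k+\sqrt\lambda/2}.
\tag{6}
$$

At fixed $x$, all invariants are thus analytic in $s$ for $|s|<(m_B-\sqrt{q^2})^2$. At fixed $\cos\theta_K$ they would be singular at $s=0$.

## 3 Dispersion Relation at Fixed Momentum Fraction

### 3.1 The $S$-wave equation

Choose an integer $L\ge0$ and a point $s_2=\mathcal O(m_b^2)$ below the end of the decay region. With $\beta'=\beta(s')$, write for $s<s_1$ and $x\in I(s)$

$$
G(s,x)=\frac1\pi\int_{s_{\rm th}}^{s_2}\frac{ds'}{s'-s-i0}\sum_\ell\sqrt{2\ell+1}\;{\rm Im}\,G^{(\ell)}(s')\,P_\ell\!\Big(\frac{x-\Delta/s'}{\beta'}\Big)+C(s,x).
\tag{7}
$$

The sum stops at $\ell=L$ for $s'<s_1$. For $s'>s_1$ it is unrestricted, and by the nesting property it involves only physical angles.

We take Eq. (7) as the definition of $C$, so that the formulas below are exact once $C$ is retained. Under the usual analyticity assumptions, $C$ has two parts, both expected to be small.

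The first comes from the absorptive parts with $\ell>L$ below $s_1$. For $L\ge2$ these contain no resonance, and we neglect them as one does in Roy-type equations.

The second is the rest of the Cauchy contour. The crossed-channel singularities begin where a meson has negligible energy in the $B$ rest frame. At fixed $x$ this requires $|s|\sim(1-|x|)m_b^2$. In the heavy-quark limit the contour can therefore be closed on a circle of radius $\mathcal O(m_b^2)$. At such masses, QCD factorization [15] gives $G\sim\alpha_sf_\pi\xi/s$, where $\xi$ is a heavy-to-light form factor. At low mass $G\sim\xi/f_\pi$, so the circle is a correction of relative order $\Lambda_{\rm QCD}^2/m_b^2$.

This last statement is a power-counting estimate, not a bound. For the physical $b$ mass it deteriorates near $x=1$, where the $B^*$ pole is close. We therefore keep $C$ explicit in the final inequality.

Averaging Eq. (7) over $x\in I(s)$ projects out the $S$ wave. Define

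$$
\bar P_\ell(s,s')=\frac12\int_{-1}^1dz\;P_\ell\!\Big(\frac{\Delta/s-\Delta/s'+\beta z}{\beta'}\Big),\qquad K_\ell(s,s')=\frac{\bar P_\ell(s,s')}{s'-s}.
\tag{8}
$$

Then

$$
G^{(0)}(s)=\frac1\pi\int_{s_{\rm th}}^{s_2}ds'\,\frac{{\rm Im}\,G^{(0)}(s')}{s'-s-i0}+\mathcal L(s)+Y(s)+\bar C(s),
\tag{9}
$$

where $\bar C$ is the average of $C$ and

$$
\mathcal L=\sum_{\ell=1}^L\frac{\sqrt{2\ell+1}}{\pi}\int_{s_{\rm th}}^{s_2}ds'\,K_\ell\;{\rm Im}\,G^{(\ell)},\qquad
Y=\sum_{\ell>L}\frac{\sqrt{2\ell+1}}{\pi}\int_{s_1}^{s_2}ds'\,K_\ell\;{\rm Im}\,G^{(\ell)} .
\tag{10}
$$

The first term in Eq. (9) carries the whole imaginary part. Hence $\mathcal L$, $Y$ and $\bar C$ are real on the elastic interval.

### 3.2 Low partial waves

For $\ell\ge1$, the kernel $K_\ell$ is a polynomial in $1/s$ of degree at most $\ell$, with no constant term.

To see this, note that the $z$ integral removes odd powers of $\beta$. Since $\beta^2$ is quadratic in $1/s$, the function $\bar P_\ell$ is a polynomial in $1/s$ of degree at most $\ell$. It vanishes at $s=s'$ by orthogonality. It is therefore divisible by $1/s-1/s'=(s'-s)/(ss')$, which proves the claim.

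The first two kernels are

$$
K_1=\frac{\Delta}{ss'\beta'},\qquad K_2=\frac{1}{ss'\beta'^2}\Big(\frac{2\Delta^2}{s}-\frac{\Delta^2}{s'}-\Sigma\Big).
\tag{11}
$$

The only singularity of $\mathcal L$ is thus a pole at $s=0$. The $P$ wave contributes

$$
\mathcal L_1(s)=\frac{b_1\Delta}{s},\qquad b_1=\frac{\sqrt3}{\pi}\int_{s_{\rm th}}^{s_2}\frac{ds'}{s'\beta'}\,{\rm Im}\,G^{(1)}(s').
\tag{12}
$$

This term does not rely on the heavy-quark limit. Suppose that only $S$ and $P$ waves are present, so that $G=G^{(0)}(s)+B(s)(x-\Delta/s)$. Regularity at $s=0$ then forces $G^{(0)}=B(0)\Delta/s+\text{regular}$. The ansatz (4) violates this condition whenever $B(0)\neq0$.

The light-quark vector current gives an exact check. Its matrix element $\langle K\pi|\bar s\,n\!\!\!/\,d|0\rangle/(n\cdot k)$ equals $f_+(s)(x-\Delta/s)+\Delta f_0(s)/s$. With $s_2\to\infty$, Eq. (12) gives $b_1=f_+(0)$, and Eq. (9) becomes

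$$
\frac{\Delta f_0(s)}{s}=\frac{\Delta\,[f_0(s)-f_0(0)]}{s}+\frac{\Delta f_+(0)}{s}.
$$

This is the known constraint $f_0(0)=f_+(0)$.

### 3.3 High partial waves

The infinite sum $Y$ is controlled by

$$
N_L^2=\int_{s_1}^{s_2}ds'\sum_{\ell>L}\big({\rm Im}\,G^{(\ell)}(s')\big)^2 .
$$

For $s'>s$, consider the function of the angle at $s'$ that equals $\beta'/\beta$ when $x\in I(s)$ and vanishes otherwise. Its mean square is $\beta'/\beta$. Its coefficients in the expansion (2) are $\sqrt{2\ell+1}\,\bar P_\ell$, with $\bar P_0=1$. Parseval's identity and $\beta'\le1$ give

$$
\sum_{\ell>L}(2\ell+1)\bar P_\ell^{\,2}\le\frac{\beta'}{\beta}-1\le\frac{1-\beta}{\beta}.
$$

The Cauchy–Schwarz inequality in $\ell$ and $s'$ then yields

$$
|Y(s)|\le\frac{N_L}{\pi}\sqrt{\frac{1-\beta(s)}{\beta(s)\,(s_1-s)}} .
\tag{13}
$$

For massless mesons both $\mathcal L$ and $Y$ vanish. Their size is set by $m_K^2/s$, which is not small near threshold.

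## 4 Solution of the Sum Rules

### 4.1 Omnès representation

Introduce the inverse Omnès function

$$
D(s)=\Big(1-\frac s{s_1}\Big)\exp\Big[-\frac s\pi\int_{s_{\rm th}}^{s_1}\frac{\delta(s')\,ds'}{s'(s'-s)}\Big]=\exp\int d\nu(\sigma)\,\ln\Big(1-\frac s\sigma\Big).
\tag{14}
$$

The second form follows by partial integration. The measure $d\nu$ is $d\delta/\pi$ plus a point mass $1-\delta(s_1)/\pi$ at $s_1$, so it is a probability measure.

The function $D$ has phase $-\delta$ on the elastic interval, vanishes at $s_1$, and is real above $s_1$. Jensen's inequality gives

$$
|D(s)|\le\frac{s-\bar s}{\bar s}\quad(s>s_1),\qquad \frac1{\bar s}\equiv\int\frac{d\nu(\sigma)}{\sigma}=-D'(0).
\tag{15}
$$

Let $c$ be any real constant. The useful choices are $c=0$ and $c=\rho$. Set

$$
h(s')=\theta(s_2-s')\,{\rm Im}\,G^{(0)}(s')-c\,{\rm Im}f_0(s'),\qquad N_S^2=\int_{s_1}^\infty h^2\,ds' ,
$$

and let $\Phi$ be the Cauchy integral of $h$ over the whole cut. With $g=Y+\bar C$, Eq. (9) reads

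$$
G^{(0)}-cf_0=\Phi+\mathcal L+g .
$$

The function $\Psi=D(\Phi+\mathcal L)$ has the following properties.

- On the elastic interval $D(G^{(0)}-cf_0)$ is real. Hence ${\rm Im}\,\Psi=-g\,{\rm Im}D=g|D|\sin\delta$.
- Above $s_1$, ${\rm Im}\,\Psi=Dh$.
- Its only other singularity is at $s=0$. We denote its principal part there, which is that of $D\mathcal L$, by $R(s)$.
- Since $h$ is square integrable, $\Phi=\mathcal O(|s|^{-1/2})$ away from the cut. Thus $\Psi$ grows more slowly than $|s|$.

These properties fix $\Psi$ up to a real constant $y_0$. Adding $Dg$, we obtain for $s_{\rm th}<s<s_1$

$$
G^{(0)}(s)=cf_0(s)+\frac{y_0+R(s)+u(s)+v(s)}{D(s)},
\tag{16}
$$

with the real functions

$$
u(s)=\frac{s-\bar s}{\pi}\int_{s_1}^\infty\frac{D(s')h(s')\,ds'}{(s'-\bar s)(s'-s)},\qquad
v(s)=g|D|\cos\delta+\frac1\pi\,{\rm P}\!\!\int_{s_{\rm th}}^{s_1}\frac{g|D|\sin\delta}{s'-s}\,ds' .
\tag{17}
$$

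Equation (15) and the Cauchy–Schwarz inequality bound $u$. For $v$ we use that the Hilbert transform has unit norm in $L^2$, together with $\sqrt A+\sqrt B\le\sqrt{2(A+B)}$. The results are

$$
|u(s)|\le\frac{|s-\bar s|\,N_S}{\pi\bar s\sqrt{s_1-s}},\qquad
\int_{s_{\rm th}}^{s_1}v^2\,ds\le2\int_{s_{\rm th}}^{s_1}|Dg|^2\,ds .
\tag{18}
$$

### 4.2 Inversion and error bound

Define the positive weight $p=(3\Delta/16\pi^2)\,\beta\,e^{-s/M^2}|f_0/D|$. The sum rule and its derivatives become

$$
\mathcal S_j\equiv\Big(-\frac{d}{dM^{-2}}\Big)^j\mathcal S=\int_{s_{\rm th}}^{s_0}ds\;p\,s^j\,DG^{(0)} .
\tag{19}
$$

We write $\langle f\rangle=\int pf/\int p$ and $\|f\|^2=\langle f^2\rangle$, with integrals over $[s_{\rm th},s_0]$. For $n\ge1$ we define

$$
G_{n,L}(s)=cf_0(s)+\frac{R(s)+\Pi_n(s)}{D(s)} .
\tag{20}
$$

Here $\Pi_n$ is the polynomial of degree less than $n$ for which $G_{n,L}$ satisfies Eq. (19) for $j=0,\dots,n-1$. It is unique because the matrix $\Gamma_{jk}=\int p\,s^{j+k}$ is positive definite.

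By Eq. (16), the error is $e=D(G^{(0)}-G_{n,L})=y_0-\Pi_n+u+v$. By Eq. (19), it is orthogonal to all polynomials of degree less than $n$. It is therefore the residual of the best polynomial approximation to $u+v$. For any polynomial $Q$ of degree less than $n$,

$$
\|e\|\le\|u-Q\|+\|v\| .
\tag{21}
$$

To choose $Q$, let $d=s_0-s_{\rm th}$ and $W(s)=T_{n-1}\big((2s-s_0-s_{\rm th})/d\big)$, where $T_m$ is a Chebyshev polynomial. Insert the factor $W(s)/W(s')$ in the integral for $u$. This changes $u$ by a polynomial of degree less than $n$, because $W(s')-W(s)$ is divisible by $s'-s$.

We have $|W(s)|\le1$ on $[s_{\rm th},s_0]$ and $W(s')\ge W(s_1)$ for $s'\ge s_1$. The modified integral therefore obeys the first bound in Eq. (18), divided by $W(s_1)$. Combining this with Eqs. (13), (18) and (21) gives

$$
\boxed{\ \big\|D\,(G^{(0)}-G_{n,L})\big\|\le\eta\left[\frac{a_S\,N_S}{W(s_1)}+a_Y\,N_L+\epsilon_C\right]\ }
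\tag{22}
$$

where

$$
\eta^2=\frac{d\,\max p}{\int p},\qquad a_S^2=\frac{1}{\pi^2\bar s^2d}\int_{s_{\rm th}}^{s_0}\frac{(s-\bar s)^2}{s_1-s}\,ds,
$$

$$
a_Y^2=\frac{2}{\pi^2d}\int_{s_{\rm th}}^{s_1}\frac{|D|^2(1-\beta)}{\beta\,(s_1-s)}\,ds,\qquad \epsilon_C^2=\frac2d\int_{s_{\rm th}}^{s_1}|D\bar C|^2\,ds .
\tag{23}
$$

The integral for $a_Y$ converges because $|D|\sim(s_1-s)^{1-\delta(s_1)/\pi}$ near $s_1$.

Equations (20) and (22) are our main result. The constants $\eta$, $a_S$ and $a_Y$ depend only on $K\pi$ data and the sum-rule parameters. The first term of the bound decreases geometrically with $n$, and the second tends to zero with $L$. The sum rule alone gives no bound of this kind, since any function orthogonal to $p$ could be added to $DG^{(0)}$.

Errors $\delta\mathcal S_j$ from the OPE or from quark–hadron duality add a polynomial to $e$. They increase $\|e\|^2$ by $\delta\mathcal S^T\Gamma^{-1}\delta\mathcal S/\int p$. In practice this limits $n$ to small values.

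### 4.3 The first approximations

Take $c=\rho$ and $n=1$. Since $\rho f_0$ already satisfies the sum rule, $\Pi_1=-\langle R\rangle$. For $L=0$ we recover Eq. (4), but the $K^*$ contribution is then hidden in $\bar C$.

For $L=2$, we saturate the $D$ wave by a narrow resonance of mass $m_2$. We normalize a resonance of spin $\ell$ by

$$
\sqrt{2\ell+1}\,{\rm Im}\,G^{(\ell)}=\pi b_\ell\,m_\ell^2\,\beta^\ell\,\delta(s-m_\ell^2),
$$

which agrees with Eq. (12) for $\ell=1$. Equation (11) and $D=1-s/\bar s+\dots$ then give

$$
G_{1,2}=\rho f_0+\frac{R-\langle R\rangle}{D},\qquad
R=\frac{b_1\Delta}{s}+b_2\left[\frac{2\Delta^2}{s^2}-\frac1s\Big(\Sigma+\frac{\Delta^2}{m_2^2}+\frac{2\Delta^2}{\bar s}\Big)\right].
\tag{24}
$$

The coefficient $b_1$ is dominated by the narrow $K^*(892)$, for which an integral constraint is sufficient. It is thus fixed by the $P$-wave sum rules [2] or by any other determination of the $B\to K^*$ form factors. Appendix A shows at leading order that $b_1/\rho$ is negative and is not suppressed by $1/m_b$.

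## 5 Numerical Analysis

The numbers in this section are hand estimates for $G_0$ at $q^2=0$. They show the size of the effects and do not replace a full evaluation.

### 5.1 Input

Define the form factor $\mathcal F_\ell$ of a resonance by $(3/32\pi^2)\int ds\,\beta|G^{(\ell)}|^2=\mathcal B(K\pi)\,\mathcal F_\ell^2$, where $\mathcal B(K\pi)$ is its $K\pi$ branching fraction. For a narrow Breit–Wigner shape,

$$
b_\ell^2=\frac{32\pi(2\ell+1)\,\Gamma_{K\pi}}{3\,\beta^{2\ell+1}(m_\ell^2)\,m_\ell^3}\;\mathcal F_\ell^2 .
\tag{25}
$$

For the $K^*(892)$, $\Gamma_{K\pi}=47$ MeV and $\mathcal F_1=A_0^{B\to K^*}(0)\simeq0.35$ [16]. Hence $|b_1|\simeq1.7\ {\rm GeV}^{-1}$ and $|b_1|\Delta\simeq0.39$ GeV. We omit the heavier vector states. Per unit form factor, the $K^*(1410)$ and $K^*(1680)$ contribute about $0.2$ and $0.4$ times as much. For the $K_2^*(1430)$, $\Gamma_{K\pi}\simeq54$ MeV gives $|b_2|\simeq2.5\,|\mathcal F_2|\ {\rm GeV}^{-1}$.

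For $\mathcal S$ we keep the leading-twist term of Ref. [1],

$$
|\mathcal S|\simeq(m_s-m_d)f_Bm_B\int_0^{s_0/m_B}d\omega\,\phi_+(\omega)\,e^{-m_B\omega/M^2}\simeq9.5\times10^{-3}\ {\rm GeV}^3 .
$$

We used $\phi_+=\omega e^{-\omega/\lambda_B}/\lambda_B^2$, $\lambda_B=0.46$ GeV, $f_B=207$ MeV and $m_s-m_d=117$ MeV.

We approximate $\delta$ by a linear rise to $2\pi/3$ at $s_1$, and treat $Df_0$ as constant below $s_0$. This constant is fixed by $I_{\rm SR}$, which ranges from $5.3$ to $9.7\times10^{-3}\ {\rm GeV}^4$ for the four models of Ref. [1]. Appendix B then gives $|\rho|Df_0=0.8$–$1.1\ {\rm GeV}^{-1}$, $\bar s=1.24\ {\rm GeV}^2$ and $\langle1/s\rangle=0.92\ {\rm GeV}^{-2}$.

### 5.2 Results for the form factors

With $|\rho|Df_0=0.95\ {\rm GeV}^{-1}$, the $P$-wave term changes the prediction of Ref. [1] as follows.

| $\sqrt s$ [GeV] | 0.634 | 0.70 | 0.80 | 0.90 | 1.10 | 1.34 |
|---|---|---|---|---|---|---|
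| $G_{1,1}/(\rho f_0)$ | 0.36 | 0.54 | 0.74 | 0.87 | 1.04 | 1.15 |

Across this range the $P$-wave part of $R$ varies by $0.75\ {\rm GeV}^{-1}$. The $D$-wave part varies by at most $0.15\ {\rm GeV}^{-1}$ if $|\mathcal F_2|\le\mathcal F_1$. Using a second sum rule would add a linear term, which can offset part of the tilt but not the curvature near threshold.

The constants in Eq. (23) are $\eta\simeq1.12$, $a_S\simeq0.11\ {\rm GeV}^{-1}$ and $a_Y\simeq0.16\ {\rm GeV}^{-1}$. Thus

$$
\|e\|\lesssim\Big(\frac{0.13\,N_S}{W(s_1)}+0.18\,N_L\Big)\,{\rm GeV}^{-1}+1.12\,\epsilon_C ,
\tag{26}
$$

with $W(s_1)=1,\ 1.4,\ 3.2,\ 7.7$ for $n=1,2,3,4$.

Between $\bar s$ and threshold the $P$-wave term changes by $0.65\ {\rm GeV}^{-1}$. By Eq. (18), the inelastic term $u$ changes by at most $0.17\,N_S\ {\rm GeV}^{-1}$. It could cancel the new term only for $N_S\gtrsim4$.

## 6 Application to the $B\to K\pi\ell\ell$ Decay

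We take massless leptons and treat the non-local contributions at leading power, as in Ref. [1]. They then amount to a shift of $C_9$ that is real for $q^2<4m_c^2$. The longitudinal rate in the wave $\ell$ is

$$
\frac{d\Gamma_\ell}{dq^2ds}=\Gamma_0\,\lambda^{3/2}\beta\sum_{a=1,2}\big|V_a^{(\ell)}\big|^2,\qquad \Gamma_0=\frac{\alpha^2G_F^2|V_{tb}V_{ts}|^2}{3\cdot2^{13}\pi^7m_B^3},
\tag{27}
$$

with $V_1=C_9G_0+2m_bC_7G_T$ and $V_2=C_{10}G_0$. These are real linear combinations of form factors, so Section 4 applies to each.

For $c=0$, the norms in Eq. (22) are bounded by the total $K\pi$ rate at high mass:

$$
\sum_a\big(N_{S,a}^2+N_{L,a}^2\big)\le\mathcal N^2\equiv\int_{s_1}^{s_2}\frac{ds}{\Gamma_0\lambda^{3/2}\beta}\,\frac{d\Gamma}{dq^2ds}.
$$

Let $\Gamma_J$ be the $S$-wave rate $d\Gamma/dq^2$ in a mass bin $J\subset[s_{\rm th},s_0]$. Let $\Gamma_J^{n,L}$ be its value computed from Eq. (20). The triangle inequality and Eq. (22) give

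$$
\Big|\sqrt{\Gamma_J}-\sqrt{\Gamma_J^{n,L}}\Big|\le\kappa_J\,\eta\left[\Big(\frac{a_S^2}{W^2(s_1)}+a_Y^2\Big)^{1/2}\mathcal N+\epsilon_C\right],
\tag{28}
$$

where $\epsilon_C$ is summed in quadrature over $a$, and

$$
\kappa_J^2=\Gamma_0\,\max_J\frac{\lambda^{3/2}\beta}{p\,|D|^2}\int p .
$$

This encloses the rate in every bin without a model for the $S$-wave line shape.

To gauge the input, take $q^2=3.5\ {\rm GeV}^2$, $s=2.5\ {\rm GeV}^2$, $G_T\simeq G_0/m_B$ and Standard Model couplings. One unit of $\int ds\,|G_0^{(\ell)}|^2$ then corresponds to $d\mathcal B/dq^2\simeq0.8\times10^{-9}\ {\rm GeV}^{-2}$.

For $1.1<q^2<6\ {\rm GeV}^2$, LHCb finds $6.4\times10^{-9}\ {\rm GeV}^{-2}$ in the bin 1330–1530 MeV and $2.3\times10^{-9}\ {\rm GeV}^{-2}$ in the bin 1530–1835 MeV [4]. These are about 7 and 3 units, summed over all waves and helicities. Part of the first bin lies below $s_1$.

For $n=1$, the worst-case error in Eq. (26) is about one third of the amplitude if $N_S=N_L=1$. It approaches the size of the amplitude if the whole measured rate is assigned to these norms. A tight bound therefore needs a partial-wave analysis above 1.45 GeV and data beyond 1835 MeV.

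The integrated rate also obeys a lower bound that needs neither $\mathcal N$ nor $C$. Applying the Cauchy–Schwarz inequality directly to Eq. (3) gives

$$
\frac{d\Gamma_{\ell=0}}{dq^2}\bigg|_{s<s_0}\ge\frac{\Gamma_0\sum_a\mathcal S[V_a]^2}{\big(\frac{3\Delta}{16\pi^2}\big)^2\displaystyle\int_{s_{\rm th}}^{s_0}ds\,\beta|f_0|^2e^{-2s/M^2}\lambda^{-3/2}},
\tag{29}
$$

where $\mathcal S[V_a]$ is the corresponding combination of OPE functions. Equality holds for $V_a^{(0)}\propto f_0\,e^{-s/M^2}\lambda^{-3/2}$.

In the estimate of Section 5, the new term raises the Borel-weighted rate by only 2%. It mainly moves events from the threshold region to higher masses, so it is best sought in the spectrum and the $S$–$P$ interference below the $K^*$ peak.

## 7 Conclusions

We have turned the integral constraints of Ref. [1] into a determination of the $S$-wave $B\to K\pi$ form factors as functions of the $K\pi$ mass, for $s<s_0$. The earlier ansatz is the lowest member of a sequence of approximations. The next member adds a leading-power term fixed by the $B\to K^*$ form factor, which suppresses the amplitude near threshold. The remaining dependence on the line shape is bounded by decay rates above the $K\eta'$ threshold.

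Given the sum rules and the $K\pi$ properties listed in Section 2, Eqs. (16), (22), (28) and (29) involve no further approximation. Three limitations remain. The smallness of $C$ rests on power counting, and a $B^*$-exchange model should be inserted in Eq. (16) for precision work. The OPE and duality uncertainties of the sum rules are unchanged. Finally, the worst-case bound is loose with present data.

The same construction applies to other dimeson final states. For equal masses the $P$-wave kernel vanishes, and the first correction comes from the $D$ wave.

## Appendix A: Relative Sign of the $S$ and $P$ Waves

Let $n_\pm$ be light-like vectors with $n_+\cdot n_-=2$, $n_+\propto n$ and $k\simeq En_-$. The $B$-meson velocity is $v=(n_++n_-)/2$. Consider the vacuum-to-$B$ correlation function with interpolating current $\bar d\,\Gamma s$ and weak vertex $\Gamma_w$. At tree level and leading power, the $B$-meson projector [17] gives, up to a factor independent of $\Gamma$,

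$$
\int\frac{d\omega}{k^2-2E\omega}\;{\rm Tr}\big[(1+v\!\!\!/)(\phi_+n\!\!\!/_++\phi_-n\!\!\!/_-)\gamma_5\,\Gamma\,k\!\!\!/\,\Gamma_w\big].
$$

We use $n\!\!\!/_-n\!\!\!/_+n\!\!\!/_-=4n\!\!\!/_-$ and $(1+v\!\!\!/)n\!\!\!/_+n\!\!\!/_-=2(1+v\!\!\!/)n\!\!\!/_-$. The matrix in front of $\Gamma_w$ becomes

$$
-2(1+v\!\!\!/)\,n\!\!\!/_-\gamma_5\times\begin{cases}E\phi_+(\omega),&\Gamma=1,\\ -\phi_-(\omega),&\Gamma=n\!\!\!/_+/(2E).\end{cases}
$$

For positive distribution amplitudes the two sum rules therefore have opposite signs, for any weak current.

On the hadronic side, the scalar density couples to $K\pi$ through $\Delta f_0/(m_s-m_d)$, so its sum rule has the sign of $\rho$. The vector current couples through $\beta f_+\cos\theta_K+\Delta f_0/s$. Near the $K^*$ we have $\sqrt3\,G^{(1)}\simeq b_1\beta f_+$, with $f_+(0)\simeq1$, so the $P$-wave part of the vector sum rule has the sign of $b_1$. Its small $S$-wave part has the sign of $\rho$. The total is opposite in sign to $\rho$, and hence $b_1/\rho<0$.

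The sum rules probe $\omega=s/(2E)$. There $E\phi_+\simeq s\phi_+'(0)/2$ and $\phi_-\simeq\phi_-(0)$ are both independent of $E$. Thus $b_1/\rho$ stays finite as $m_b\to\infty$.

## Appendix B: Values Used in Section 5

For the linear phase, with $s$ in ${\rm GeV}^2$, Eq. (14) gives

$$
\ln|D|=\frac13\ln\Big(1-\frac s{s_1}\Big)+\frac{2\big[(s_1-s)\ln(s_1-s)+(s-s_{\rm th})\ln(s-s_{\rm th})-s_1\ln s_1+s_{\rm th}\ln s_{\rm th}\big]}{3(s_1-s_{\rm th})},
$$

$$
\frac1{\bar s}=\frac{2\ln(s_1/s_{\rm th})}{3(s_1-s_{\rm th})}+\frac1{3s_1}.
$$

For constant $Df_0$, the weight $p$ is proportional to $w=\beta e^{-s/M^2}/|D|^2$. At nodes equally spaced in $\sqrt{s-s_{\rm th}}$ we find:

| $s$ [GeV²] | 0.402 | 0.489 | 0.752 | 1.188 | 1.800 |
|---|---|---|---|---|---|
| $\beta$ | 0 | 0.365 | 0.623 | 0.769 | 0.850 |
| $\lvert D\rvert^2$ | 0.389 | 0.287 | 0.170 | 0.103 | 0.066 |
| $w$ | 0 | 0.86 | 2.01 | 2.89 | 3.03 |

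Simpson's rule in this variable gives $\int w\,ds=3.39\ {\rm GeV}^2$, $\langle1/s\rangle=0.92\ {\rm GeV}^{-2}$ and $\langle1/s^2\rangle=0.98\ {\rm GeV}^{-4}$. It follows that $I_{\rm SR}=14.5\times10^{-3}\,(Df_0)^2\ {\rm GeV}^4$.

The integral in $a_S^2$ is elementary and equals $0.27\ {\rm GeV}^4$. The integral in $a_Y^2$ receives $0.156$ from $s<s_0$ and about $0.02$ from $s_0<s<s_1$.
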